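\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Kaleidoscope Criterion for the Bethe Ansatz]
{The Kaleidoscope Criterion for the Bethe Ansatz and its Failure at a Hard Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the Laplacian with delta potentials on polyhedral pieces of hyperplanes. We determine when it is solvable by a Bethe Ansatz, in any dimension, on three kinds of domains: the whole space, a polytope with Robin walls (for repulsive potentials), and a half-space with a Dirichlet wall. In the first two cases only reflection groups with invariant couplings occur, apart from one-dimensional factors. In the third case there is exactly one additional infinite family, whose couplings are not invariant and whose wave functions we compute in closed form. As an application we list all solvable systems of particles with arbitrary masses and finite contact interactions on a line or in a box.
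\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The wave functions of particles on a line with equal masses and equal contact interactions are finite sums of plane waves in each ordering sector \cite{LL,McG,Yang}. Gaudin traced this back to the symmetry of the collision hyperplanes, which form a \emph{kaleidoscope}: the reflection in any one of them permutes the others and preserves their couplings \cite{Gau}. Gutkin and Sutherland solved the delta potentials on general kaleidoscopes by means of integral-reflection operators \cite{GS,Sut,Gut}. Their construction was later tied to Hecke algebras \cite{HO,EOS}, and the completeness of the symmetric Bethe functions in finite volume was proved for repulsive couplings in \cite{Dor,Ems}.

Since the work of McGuire, Gaudin and Sutherland, the kaleidoscope property has also served as a \emph{necessary} condition for the Bethe Ansatz. The evidence comes from ray tracing \cite{McG,Sut}, from particular diffractive three-body problems \cite{MH,GD}, and from perturbation theory \cite{Lam}. In the absence of delta potentials there are rigorous classifications, for polygons \cite{McC} and for Dirichlet polytopes \cite{Row}. With delta potentials we know of no general proof. Moreover, the condition is not necessary as it stands. Liu, Qi, Zhang and Chen solved the problem of two particles with mass ratio $3$ in a hard box \cite{Liu}. Jackson, Perrin, Astrakharchik and Olshanii explained this example by their \emph{asymmetric Bethe Ansatz} \cite{JPAO}: a delta potential on a Dirichlet wall has no effect, so it suffices that the system becomes a kaleidoscope once suitable couplings are put on its hard walls. Two questions remain. Is the criterion necessary when there are no hard walls, and is its relaxed form necessary when there are?

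We answer the first question affirmatively, up to separation of variables, and the second one negatively. The counterexamples are easy to write down. Let $\theta$ be the polar angle in the half-plane $y>0$, and impose the Dirichlet condition at $y=0$ on
\begin{equation}\label{fan}
-\partial_x^2-\partial_y^2+\frac{c}{y}\sum_{j=1}^{m-1}\delta\Bigl(\theta-\frac{\pi j}{m}\Bigr).
\end{equation}
The $j$th ray carries the coupling $c/\sin(\pi j/m)$. For $m\geq5$ and $c\neq0$, the reflection in the second ray thus exchanges two rays with different couplings, and no coupling on the wall can repair this. Nevertheless, let
\begin{equation}\label{momenta}
\lambda_i=\kappa\cos\Bigl(\varphi+\frac{2\pi i}{m}\Bigr),\qquad
\mu_i=\kappa\sin\Bigl(\varphi+\frac{2\pi i}{m}\Bigr)\qquad(i\in\mathbb Z/m\mathbb Z)
\end{equation}
with $\kappa,\varphi\in\mathbb C$ generic, and put $R_i(z)=1-c/(z-\lambda_i)$. We will see that for each polynomial $f$ there is an eigenfunction given in the sector $\pi j/m<\theta<\pi(j+1)/m$ by
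\begin{subequations}\label{solution}
\begin{equation}
u^f_j=\sum_{i\in\mathbb Z/m\mathbb Z}e^{\lambda_ix}\bigl(a_{i,j}e^{\mu_iy}-b_{i,j}e^{-\mu_iy}\bigr),
\end{equation}
\begin{equation}
a_{i,j}=\operatorname{Res}\frac{f(z)}{z-\lambda_i}\prod_{l=1}^{j}R_{i-l}(z),\qquad
b_{i,j}=\operatorname{Res}\frac{f(z)}{z-\lambda_i}\prod_{l=1}^{j}R_{i+l}(z),
\end{equation}
\end{subequations}
where $\operatorname{Res}$ denotes the sum of the residues in $\mathbb C$. For even $m$ the coupling on the vertical ray may moreover be changed at will. We prove that these \emph{fans} account for all exceptions to the relaxed criterion in a half-space of any dimension.

Our method is to use the integral-reflection operators in the converse direction. They continue a Bethe function from one chamber to the next by a rule that does not involve the energy. Their monodromy around a corner therefore fixes all linear combinations of Bethe functions. If these are dense, an expansion in the distance to the corner gives an identity in the group algebra of $O(2)$. No bound on the number of plane waves is needed, and the angles are not assumed to be rational. The pole comparison that ends this computation is similar to Veselov's proof that commuting Dunkl operators require a Coxeter configuration \cite{Ves}.

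Section~\ref{sec2} states the classification. Section~\ref{sec3} introduces the integral-reflection operators, and Section~\ref{sec4} shows that the kaleidoscope condition is sufficient. The corner identity is derived in Section~\ref{sec5}. The main theorems are proved in Sections~\ref{sec6}--\ref{sec8}, and Section~\ref{sec9} returns to particles with contact interactions.

\section{Classification of Bethe solvable systems}\label{sec2}

\subsection{Bethe functions}
Let $V$ be a Euclidean space with a locally finite family of affine hyperplanes, and let $\Omega\subseteq V$ be an open convex polyhedron bounded by some of them. The family divides $\overline\Omega$ into faces. Those of codimension $0$, $1$ and $2$ are called \emph{chambers}, \emph{panels} and \emph{corners}.

A \emph{system} on $\Omega$ assigns a real coupling $g$ to every interior panel. There we impose
\begin{equation}\label{jump}
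u_+=u_-,\qquad \partial_nu_+-\partial_nu_-=g\,u_-,
\end{equation}
where the unit normal $n$ points from the side $-$ to the side $+$. The boundary of $\Omega$ is either \emph{hard}, meaning that $u=0$ on it, or \emph{soft}. In the soft case each boundary panel also has a real coupling $g$, and $\partial_nu=\frac g2u$ for the inward normal.

\begin{definition}
A \emph{Bethe function} is a function that satisfies these conditions and agrees on each chamber with an exponential polynomial solving $-\Delta u=Eu$, for a common $E\in\mathbb C$. The system is \emph{Bethe solvable} if its Bethe functions span a dense subspace of $L^2_{\mathrm{loc}}(\overline\Omega)$.
\end{definition}

For bounded $\Omega$ this means that the Hamiltonian has an orthonormal eigenbasis of Bethe functions. In general it means that no nonzero $L^2$-function of compact support is orthogonal to all Bethe functions, which any eigenfunction expansion in them requires.

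\subsection{Kaleidoscopes}
A system on $V$ is a \emph{mirror system} if its nonzero couplings are carried by complete hyperplanes, the \emph{mirrors}, and are constant along each of them. We then view $g$ as a function on all hyperplanes, which vanishes except on the mirrors. A mirror system is a \emph{kaleidoscope} if $g$ is invariant under the reflection $s_H$ in every mirror $H$. The free system is included.

The \emph{product} of systems on mutually orthogonal spaces is obtained by adding their Hamiltonians. A system on $V$ is \emph{standard} if it is a product of a kaleidoscope and of any number of arbitrary systems on lines.

\begin{theorem}[Kaleidoscope Criterion]\label{T1}
A system on $\Omega=V$ is Bethe solvable if and only if it is standard.
\end{theorem}

Suppose that $\Omega$ is a fundamental chamber of a discrete reflection group. Spreading the couplings over $V$ by this group gives the \emph{unfolding} of the system. If the boundary is hard, we first choose real couplings for its panels, so that there are many unfoldings.

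\begin{theorem}[Soft Polytopes]\label{T2}
Let $\Omega$ be bounded with soft boundary, and let the interior couplings be nonnegative. The system is Bethe solvable if and only if $\Omega$ is a fundamental chamber of a discrete reflection group and the unfolding is standard.
\end{theorem}

\subsection{Hard walls}
Let $m\geq2$. A \emph{fan of order $m$} is the system on the hard half-plane given by \eqref{fan} with $c\in\mathbb R$, where for even $m$ the coupling on the ray $\theta=\pi/2$ may be replaced by any real number.

\begin{theorem}[Fans]\label{T3}
Every fan is Bethe solvable. If $m\geq5$ and $c\neq0$, it has no standard unfolding, unless $m=6$ and the vertical ray has coupling $2c$.
\end{theorem}

\begin{theorem}[Hard Half-Space]\label{T4}
A system on a half-space with hard boundary is Bethe solvable if and only if it has a standard unfolding or is the product of a fan and a standard system.
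\end{theorem}

\begin{remark}
The necessity proofs only use that the pieces of a Bethe function extend to entire functions. The classification is therefore unchanged if this much larger class of solutions is admitted.
\end{remark}

\begin{remark}
We do not classify systems on general polyhedra with several hard walls, nor soft polytopes with attractive interior couplings. Proposition~\ref{corner} gives necessary conditions in these cases as well. They suffice for particles in a box (Corollary~\ref{particles}).
\end{remark}

\section{Integral-reflection operators}\label{sec3}
Isometries act on functions by $(wf)(x)=f(w^{-1}x)$, and we write $e_k(x)=e^{\langle k,x\rangle}$ for $k\in V_{\mathbb C}$. For a hyperplane $H$ with unit normal $n$ and reflection $s$, put
\begin{equation*}
(If)(p+tn)=\frac12\int_{-t}^{t}f(p+\tau n)\,d\tau\qquad(p\in H,\ t\in\mathbb R).
\end{equation*}
This operator changes sign with $n$, commutes with $\Delta$, and preserves both entire functions and exponential polynomials. It satisfies $Is=I=-sI$ and $I^2=0$, and it is bounded on $L^2(B)$ for every ball $B$ centered on $H$. If $0\in H$, then
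\begin{equation}\label{Iexp}
Ie_k=Ie_{sk}=\frac{e_k-e_{sk}}{2\langle k,n\rangle}.
\end{equation}

\begin{lemma}\label{cross}
Let $u_\pm$ and $u$ be entire solutions of $-\Delta u=Eu$.
\begin{itemize}
\item[(i)] Condition \eqref{jump} holds on a panel in $H$ if and only if $u_+=(1+gI)u_-$.
\item[(ii)] The hard boundary condition on such a panel gives $su=-u$, and the soft one gives $su=u-gIu$.
\end{itemize}
\end{lemma}
\begin{proof}
On $H$ we have $If=0$ and $\partial_nIf=f$. Thus \eqref{jump} says that the analytic solutions $u_+$ and $(1+gI)u_-$ have the same Cauchy data on an open part of $H$, which is equivalent to their equality. For (ii), apply (i) to $u_+=u$ and $u_-=-su$ with coupling $0$, or to $u_+=u$ and $u_-=su$ with coupling $g$.
\end{proof}

\begin{lemma}\label{volterra}
Let $B$ be a closed ball with center $o$, and let $\mathcal K$ be a linear operator on a closed subspace of $C(B)$. Suppose that
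\begin{equation*}
|(\mathcal Kf)(x)|\leq C\sup_{\ell}\int_{\{p\in\ell\,:\,|p-o|\leq|x-o|\}}|f|\qquad(x\in B),
\end{equation*}
where $\ell$ runs over all lines. Then $1+\mathcal K$ is invertible.
\end{lemma}
\begin{proof}
A line meets a shell of width $d$ around $o$ inside $B$ in a set of length $O(\sqrt d)$. Hence for the equivalent norm $\sup e^{-t|p-o|}|f(p)|$, the norm of $\mathcal K$ is $O(\sqrt d+e^{-td})$. This is less than $1$ for small $d$ and large $t$.
\end{proof}

\section{Intertwining operator}\label{sec4}
The construction in this section is that of \cite{GS,Gut,EOS}. We give the details needed for wave functions of arbitrary symmetry.

Fix a kaleidoscope with reflection group $W$ and fundamental chamber $A$. Let $s_i$, $g_i$ and $I_i$ belong to the walls of $A$, with outward normals. The integral-reflection operators $T_i=s_i(1+g_iI_i)$ on $C(V)$ satisfy the Coxeter relations of the $s_i$, and so define a representation $w\mapsto T_w$ of $W$. This statement only concerns finite dihedral groups; see \cite{GS,Gut} and \cite[Section~2]{HO}. Define $\mathcal J:C(V)\to C(V)$ by
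\begin{equation*}
(\mathcal Jf)(wx)=(T_{w^{-1}}f)(x)\qquad(w\in W,\ x\in\overline A).
\end{equation*}
This is well defined because $T_if=f$ on the $i$th wall, and $w\mathcal J=\mathcal JT_w$. For smooth $f$, the function $\mathcal Jf$ satisfies \eqref{jump}, and $\Delta\mathcal Jf=\mathcal J\Delta f$ on each chamber.

\begin{lemma}\label{Jinv}
The operator $\mathcal J$ induces an automorphism of $C(B)$ for each closed ball $B$ with center $o\in A$. In particular, it is bijective on $C(V)$.
\end{lemma}
\begin{proof}
We use triangularity with respect to convex hulls of Bruhat intervals, as is done for the lattice version of $\mathcal J$ in \cite[Section~5]{DEZ}. The value $(T_if)(p)$ depends only on $f$ along the segment $[p,s_ip]$. Expand $T_{w^{-1}}$ along a reduced word. We obtain $f(wx)$ plus finitely many iterated integrals, in which $f$ is evaluated on the convex hull of the points $vx$ with $v\leq w$. A reflection in a hyperplane separating a point from $o$ moves that point closer to $o$, so $|vx-o|\leq|wx-o|$. After estimating the innermost integrals, Lemma~\ref{volterra} applies to $\mathcal J-1$.
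\end{proof}

\begin{lemma}\label{periodic}
Let $L\subset W$ be a lattice of translations of full rank. Then every eigenfunction of the Hamiltonian $\mathcal H$ of the kaleidoscope on $V/L$ is a Bethe function.
\end{lemma}
\begin{proof}
The operator $\mathcal H$, defined by its quadratic form, has compact resolvent. Its eigenfunctions are continuous by elliptic regularity, since the potential is locally the divergence of a bounded vector field. By Lemma~\ref{Jinv}, they lie in $\mathcal JY$, where
$Y=\{f\in C(V)\mid T_wf=f\text{ for }w\in L\}$.

Let $W_0$ be the linear part of $W$. Convolution with a compactly supported $W_0$-invariant distribution commutes with the $T_i$, as one checks on exponentials. So for smooth $f\in Y$, the free wave $\cos(t\sqrt{-\Delta})f$ stays in $Y$. Its image under $\mathcal J$ solves the wave equation of $\mathcal H$, and hence equals $\cos(t\sqrt{\mathcal H})\mathcal Jf$. Integration against an even $\eta\in C_c^\infty(\mathbb R)$ gives
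\begin{equation*}
\mathcal J(\rho*f)=\hat\eta(\sqrt{\mathcal H})\mathcal Jf
\end{equation*}
with $\rho\in C_c^\infty(V)$ independent of $f$. Radial mollification extends this identity to all $f\in Y$.

Now let $\mathcal Jf$ be an eigenfunction with eigenvalue $E$. Choosing $\eta$ with $\hat\eta(\sqrt E)\neq0$ shows that $f$ is smooth, and then $-\Delta f=Ef$. The solutions of this equation in $Y$ form a finite-dimensional space, which is stable under $W_0$-invariant differential operators with constant coefficients. The polynomial ring is a finite module over its invariants, so the derivatives of $f$ span a finite-dimensional space. Thus $f$ is an exponential polynomial.
\end{proof}

\begin{proposition}[Sufficiency]\label{suff}
Standard systems are Bethe solvable. So are systems with a standard unfolding on a hard half-space or on a bounded $\Omega$.
\end{proposition}
\begin{proof}
For a kaleidoscope, the Bethe functions $\mathcal Je_k$ have dense span by Lemma~\ref{Jinv}. On a line, the Dirichlet eigenfunctions of any bounded interval extend to Bethe functions. Bethe solvability passes to products, which proves the first claim. For the half-space we antisymmetrize.

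Let $\Omega$ be bounded, with reflection group $\Gamma$ and translation lattice $\Lambda\subset\Gamma$. Split the mirrors of the unfolding into the connected components of the relation of non-orthogonality. This gives $V=V_0\oplus V_1\oplus\dots\oplus V_r$, where $V_0$ carries the free system and each other $V_i$ is spanned by the normals in one component.

For $i\geq1$ the projection of $\Lambda$ to $V_i$ preserves the mirrors there, so it is discrete. The projection to $V_0$ is discrete too, because $V_0$ is stable under the linear part of $\Gamma$ and is thus a sum of irreducible factors of $\Gamma$. Hence $\Lambda$ contains a lattice $L=\bigoplus L_i$ of full rank with $L_i\subset V_i$. If $i\geq1$ and $\dim V_i\geq2$, then $V_i$ carries a kaleidoscope whose group is an affine Weyl group. After passing to a multiple of $L$, this group contains $L_i$.

An eigenfunction on $\Omega$ unfolds, evenly or oddly, to an eigenfunction on $V/L$. The latter is a finite sum of products of eigenfunctions on the tori $V_i/L_i$. These are Bethe functions, either trivially or by Lemma~\ref{periodic}.
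\end{proof}

\section{The corner identity}\label{sec5}
Throughout this section the system is Bethe solvable. Fix a corner, place the origin in its relative interior, and use polar angles in its normal plane. Let $s_\alpha$ and $I_\alpha$ belong to the hyperplane through the corner at angle $\alpha$, with normal $(-\sin\alpha,\cos\alpha)$. Thus $s_{\alpha+\pi}=s_\alpha$ and $I_{\alpha+\pi}=-I_\alpha$.

Let $\Gamma$ be generated by the reflections in the boundary panels at the corner; it is trivial for an interior corner. Put $\chi=\det$ if the boundary is hard, and $\chi=1$ otherwise. The proof of the next lemma is given in Subsection~\ref{sub5}.

\begin{lemma}\label{blowup}
At a boundary corner, the angle of $\Omega$ is $\pi/q$ for an integer $q\geq1$. In all cases, unfold the system near the corner by $\Gamma$, with coupling $0$ on hard panels. Let $0\leq\theta_1<\dots<\theta_N<2\pi$ be the angles of the resulting panels, let $g_1,\dots,g_N$ be their couplings, and write
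\begin{equation}\label{monodromy}
(1+\varepsilon g_NI_{\theta_N})\cdots(1+\varepsilon g_1I_{\theta_1})=1+\varepsilon M_1+\varepsilon^2M_2+\cdots.
\end{equation}
If $F$ is entire and $\gamma F=\chi(\gamma)F$ for all $\gamma\in\Gamma$, then $M_1F=0$. If $M_1=0$, then also $M_2F=0$.
\end{lemma}

Let $\mathbf e=\sum_{\gamma\in\Gamma}\chi(\gamma)\det(\gamma)\,\gamma$, an element of the group algebra of $O(2)$.

\begin{proposition}[Corner Identity]\label{corner}
Opposite panels have equal couplings, where an absent panel counts as having coupling $0$. The couplings thus define a $\Gamma$-invariant function $g$ on $\mathbb R/\pi\mathbb Z$. For every $\beta\in\mathbb R/\pi\mathbb Z$,
\begin{equation}\label{CI}
\mathbf e\sum_{\alpha\neq\beta}\frac{g(\alpha)\bigl(g(\beta)-g(2\alpha-\beta)\bigr)}{|\sin(\alpha-\beta)|}\,s_\alpha(1-s_\beta)=0.
\end{equation}
\end{proposition}
\begin{proof}
Take $k=(\cos\varphi,\sin\varphi)$ generic in the normal plane and $F=\sum_\gamma\chi(\gamma)e_{\gamma k}$. We have $M_1=\sum_{0\leq\alpha<\pi}d_\alpha I_\alpha$, where $d_\alpha$ is the difference of the couplings at $\alpha$ and $\alpha+\pi$. Since $\gamma M_1=\det(\gamma)M_1\gamma$, the lemma gives $\mathbf eM_1e_k=0$. By \eqref{Iexp} and the linear independence of exponentials,
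\begin{equation*}
\sum_{0\leq\alpha<\pi}\frac{d_\alpha}{\sin(\varphi-\alpha)}\,\mathbf e(1-s_\alpha)=0.
\end{equation*}
Comparing poles in $\varphi$, we get $d_\alpha\mathbf e(1-s_\alpha)=0$. The element $\mathbf e(1-s_\alpha)$ vanishes only if the boundary is hard and $s_\alpha\in\Gamma$, and then $d_\alpha=0$ by convention. So all $d_\alpha$ vanish, and $M_1=0$.

Since also $I_\alpha^2=0$, expansion of \eqref{monodromy} now yields
\begin{equation*}
M_2=\sum_{0\leq\alpha<\alpha'<\pi}g(\alpha)g(\alpha')[I_{\alpha'},I_\alpha]
=\sum_{0\leq\alpha<\pi}\ \sum_{\alpha<\alpha'<\alpha+\pi}g(\alpha)g(\alpha')I_{\alpha'}I_\alpha.
\end{equation*}
The second form shows that $\gamma M_2=\det(\gamma)M_2\gamma$, whence $\mathbf eM_2e_k=0$. Put $C_\alpha=\cot(\varphi-\alpha)$. For $\alpha<\alpha'<\alpha+\pi$, formula \eqref{Iexp} gives
\begin{equation*}
4\sin(\alpha'-\alpha)I_{\alpha'}I_\alpha e_k=
\bigl[(C_{\alpha'}-C_\alpha)(1-s_{\alpha'})-(C_{2\alpha-\alpha'}-C_\alpha)(1-s_{\alpha'})s_\alpha\bigr]e_k.
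\end{equation*}
Write $w(\alpha,\alpha')=g(\alpha)g(\alpha')/|\sin(\alpha-\alpha')|$. The function $C_\beta$ occurs when $\alpha'=\beta$, when $2\alpha-\alpha'=\beta$, and when $\alpha=\beta$. As $s_{2\alpha-\beta}s_\alpha=s_\alpha s_\beta$, its total coefficient in $4M_2e_k$ is
\begin{equation*}
\sum_{\alpha\neq\beta}\bigl[w(\alpha,\beta)-w(\alpha,2\alpha-\beta)s_\alpha-w(\alpha,\beta)(1-s_\alpha)\bigr](1-s_\beta).
\end{equation*}
This is the sum in \eqref{CI}. The functions $C_\beta$ are linearly independent, so the identity follows.
\end{proof}

\subsection{Proof of Lemma \ref{blowup}}\label{sub5}
Rescale a small ball of radius $\varepsilon$ around the origin to the unit ball $B$. This multiplies all couplings by $\varepsilon$. Let $u$ be a linear combination of rescaled Bethe functions, and let $u_0$ be the entire function that agrees with $u$ on one fixed chamber at the corner. The relations in Lemma~\ref{cross} are linear and do not involve $E$, so they hold for the pieces of $u$. With $L^2$-norms, they give
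\begin{equation}\label{estimates}
\|u-u_0\|_{B\cap\Omega}\leq C\varepsilon\|u_0\|_B,\qquad
\|\gamma u_0-\chi(\gamma)u_0\|_B\leq C_\gamma\varepsilon\|u_0\|_B\quad(\gamma\in\Gamma),
\end{equation}
where the constants depend on neither $u$ nor $\varepsilon$. Finitely many $\Gamma$-images of $B\cap\overline\Omega$ cover $B$. Hence $\|u_0\|_B\leq C'\|u\|_{B\cap\Omega}$ for small $\varepsilon$.

Let $f\in L^2(B\cap\Omega)$. By Bethe solvability we can choose $u=u^\varepsilon$ with $\|u^\varepsilon-f\|_{B\cap\Omega}\leq\varepsilon$. The functions $u_0^\varepsilon$ are then bounded in $L^2(B)$. By \eqref{estimates} and the covering just mentioned, they converge to an extension of $f$ that transforms under $\Gamma$ by $\chi$. If the angle were not of the form $\pi/q$, a reflecting hyperplane of $\Gamma$ would cut through $B\cap\Omega$. An arbitrary $f$ would then have a symmetry across it, which is absurd.

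Now take $f=F|_{B\cap\Omega}$, so that $u_0^\varepsilon\to F$, and unfold $u^\varepsilon$ by $\Gamma$ and $\chi$. All its pieces converge to $F$ in $L^2(B)$. Going once around the corner, Lemma~\ref{cross} shows that the operator \eqref{monodromy} fixes the piece preceding $\theta_1$. Divide this relation by $\varepsilon$, or by $\varepsilon^2$ if $M_1=0$, and let $\varepsilon\to0$. \qed

\section{Proof of Theorems \ref{T1} (Kaleidoscope Criterion) and \ref{T2} (Soft Polytopes)}\label{sec6}
For an affine subspace $X$ of codimension $2$, the \emph{pencil} of a mirror system at $X$ is the restriction of $g$ to the hyperplanes containing $X$. We call it \emph{invariant} if it is preserved by the reflection in each mirror containing $X$.

\begin{lemma}\label{pencils}
A mirror system is standard if and only if all its pencils are invariant.
\end{lemma}
\begin{proof}
The pencils of a standard system are clearly invariant. Conversely, invariance of all pencils means that $g(s_HH')=g(H')$ whenever $H$ is a mirror and $H'$ is a hyperplane not parallel to $H$. Split the mirrors into components under non-orthogonality. A component consisting of parallel mirrors is a system on a line.

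In any other component, each mirror $H$ has a mirror $K$ that is neither parallel nor orthogonal to it. Then $s_HK$ is a mirror, and
\begin{equation*}
s_H=s_{s_HK}\,s_H\,s_K.
\end{equation*}
Apply the three factors in turn to a hyperplane $H'$ parallel to $H$. Each time the reflecting mirror is not parallel to the hyperplane being reflected. So $g(s_HH')=g(H')$ in this case too, and these components together form a kaleidoscope.
\end{proof}

By Proposition~\ref{suff}, only the necessity in the two theorems remains. If $\Omega=V$, Proposition~\ref{corner} shows that a coupling never changes across a corner, so we have a mirror system. Here $\mathbf e=1$, and the coefficient of the reflection $s_\alpha$ in \eqref{CI} gives
\begin{equation}\label{invariance}
g(\alpha)\bigl(g(\beta)-g(2\alpha-\beta)\bigr)=0.
\end{equation}
All pencils are thus invariant, and Theorem~\ref{T1} follows from Lemma~\ref{pencils}.

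In the situation of Theorem~\ref{T2}, all dihedral angles of $\Omega$ are submultiples of $\pi$ by Lemma~\ref{blowup}. Such a polytope is a fundamental chamber of the group generated by the reflections in its facets \cite[Sections~6.3--6.4]{Dav}. As before, the unfolding is a mirror system, and \eqref{invariance} holds at interior corners.

At a boundary corner, $\mathbf e=\sum_\gamma\det(\gamma)\gamma$. The element $\mathbf e\,s_\alpha(1-s_\beta)$ is supported on the double coset $\Gamma s_\alpha\{1,s_\beta\}$, and each element $w$ of this coset occurs with the sign of $-\det w$. The factor $g(\beta)-g(2\alpha-\beta)$ depends only on the double coset, because $g$ is $\Gamma$-invariant. Suppose that it is nonzero. Then no reflection $s_\alpha$ in the coset belongs to $\Gamma$, so all the corresponding $g(\alpha)$ are nonnegative. No cancellation is possible in \eqref{CI}, and hence they all vanish. This proves \eqref{invariance} at boundary corners, and Lemma~\ref{pencils} gives Theorem~\ref{T2}. \qed

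\section{Proof of Theorem \ref{T3} (Fans)}\label{sec7}
Let $\theta_j=\pi j/m$, let $g_j$ be the coupling of the $j$th ray, and put
\begin{equation*}
Q_j=(1+g_jI_{\theta_j})\cdots(1+g_1I_{\theta_1})\qquad(0\leq j\leq m-1).
\end{equation*}
Everything rests on the following lemma, proved in Subsection~\ref{sub7}.

\begin{lemma}\label{odd}
The operator $Q_{m-1}$ preserves the space of continuous functions that are odd in $y$.
\end{lemma}

For such a function $h$, define $\mathcal Jh=Q_jh$ on the sector $\theta_j\leq\theta\leq\theta_{j+1}$. By the lemma, $\mathcal Jh$ vanishes on the whole line $y=0$, so it extends to a continuous odd function. All segments of integration are symmetric about lines through the origin. Hence Lemma~\ref{volterra} shows that $\mathcal J$ is invertible on the odd continuous functions on any disc around the origin. The functions $e^{\lambda x}\sinh(\mu y)$ have dense span in this space, and their images are Bethe functions by Lemma~\ref{cross}. The fan is therefore Bethe solvable.

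If $m\geq5$ and $c\neq0$, the second ray lies on a mirror that exchanges the first ray and the third. A standard unfolding thus requires $g_1=g_3$. This happens only for $m=6$ and $g_3=2c$. \qed

\subsection{Proof of Lemma \ref{odd}}\label{sub7}
By density it suffices to consider
\begin{equation*}
u_0^f=\sum_if(\lambda_i)\,e^{\lambda_ix}\bigl(e^{\mu_iy}-e^{-\mu_iy}\bigr),
\end{equation*}
with momenta \eqref{momenta} such that the $\lambda_i$ are distinct and the $\mu_i$ are distinct and nonzero. We regard $f$ as an element of $U=\mathbb C[z]/\prod_i(z-\lambda_i)$. The expressions \eqref{solution} depend only on this class, since all their poles are simple.

Suppose first that $g_j=c/\sin\theta_j$ for every $j$. The reflection $s_{\theta_j}$ takes $k=(\lambda_i,\mu_i)$ to $(\lambda_{i-j},-\mu_{i-j})$. Comparing first coordinates gives $\lambda_i-\lambda_{i-j}=-2\langle k,n\rangle\sin\theta_j$, where $n$ is the normal of the $j$th ray. By \eqref{Iexp}, the equality $u_j^f=(1+g_jI_{\theta_j})u^f_{j-1}$ therefore amounts to
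\begin{equation}\label{recurrence}
a_{i,j}-a_{i,j-1}=b_{i-j,j}-b_{i-j,j-1}=-c\,\frac{a_{i,j-1}-b_{i-j,j-1}}{\lambda_i-\lambda_{i-j}}.
\end{equation}
The amplitudes $a_{i,j-1}$ and $b_{i-j,j-1}$ contain the same product $P_{i,j}=R_{i-j+1}\cdots R_{i-1}$. So the last fraction equals
\begin{equation*}
d_{i,j}(f)=\operatorname{Res}\frac{f(z)P_{i,j}(z)}{(z-\lambda_i)(z-\lambda_{i-j})}.
\end{equation*}
The amplitudes $a_{i,j}$ and $b_{i-j,j}$ have the additional factors $R_{i-j}$ and $R_i$, respectively, which proves \eqref{recurrence}. Thus $Q_ju_0^f=u_j^f$. For $j=m-1$ both products in \eqref{solution} run over all indices other than $i$. Hence $a_{i,m-1}=b_{i,m-1}$, and $u^f_{m-1}$ is odd in $y$.

Now let $m=2p$ and $g_p=c+c'$. Then $\lambda_{i-p}=-\lambda_i$. The assertion is polynomial in $c$, so we may assume $c$ to be small.

The reflection $x\mapsto-x$ preserves the system with $c'=0$ and the set of momenta. It therefore acts on the solutions $u^f$, and so defines an involution of $U$ that depends polynomially on $c$. Let $U_c$ be its $(-1)$-eigenspace. At $c=0$ the involution is $f(z)\mapsto-f(-z)$, so $U_0$ consists of the even polynomials. By continuity,
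\begin{equation*}
U=U_c\oplus zU_c.
\end{equation*}
For $h\in U_c$ the solution $u^h$ vanishes on the vertical ray. This means that $a_{i,p-1}=b_{i-p,p-1}$, that is, $d_{i,p}(h)=0$. The two amplitudes then equal their mean, which is $d_{i,p}(zh)$.

Given $f$, choose $h\in U_c$ with $f-zh\in U_c$. Then $d_{i,p}(f)=d_{i,p}(zh)$, and therefore
\begin{equation*}
I_{\pi/2}\,u^f_{p-1}=-\sum_id_{i,p}(f)\bigl(e^{\lambda_ix}-e^{-\lambda_ix}\bigr)e^{\mu_iy}=-u^h_{p-1}=-u^h_p.
\end{equation*}
For the modified coupling we obtain $Q_ju_0^f=u_j^f-c'u_j^h$ for all $j\geq p$. At $j=m-1$ this is odd in $y$. \qed

\section{Proof of Theorem \ref{T4} (Hard Half-Space)}\label{sec8}
Sufficiency follows from Proposition~\ref{suff} and Theorem~\ref{T3}. Suppose conversely that the system is Bethe solvable. Let $D$ be the wall, and unfold with coupling $0$ on $D$. By Proposition~\ref{corner} and \eqref{invariance}, we get a mirror system whose pencil at $X$ is invariant whenever $X\not\subset D$.

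For $X\subset D$, measure angles from $D$. Then $g$ is even, $g(0)=0$, and $\mathbf e=1+s_0$. Take $\beta=\alpha+\alpha'$ in \eqref{CI}, with $\alpha,\alpha'\neq0$. Since $s_0s_{\alpha'}s_\beta=s_\alpha$, the coefficient of $s_\alpha$ is
\begin{equation*}
\bigl(g(\alpha+\alpha')-g(\alpha-\alpha')\bigr)\Bigl(\frac{g(\alpha)}{|\sin\alpha'|}-\frac{g(\alpha')}{|\sin\alpha|}\Bigr).
\end{equation*}
With $G(\alpha)=g(\alpha)|\sin\alpha|$, we conclude that
\begin{equation}\label{alternative}
G(\alpha)\neq G(\alpha')\quad\Longrightarrow\quad g(\alpha+\alpha')=g(\alpha-\alpha').
\end{equation}
This holds trivially when $\alpha$ or $\alpha'$ is zero. Its solutions are determined in Subsection~\ref{sub8}.

\begin{lemma}\label{dichotomy}
Let $g\neq0$ be an even, finitely supported function on $\mathbb R/\pi\mathbb Z$ with $g(0)=0$ that satisfies \eqref{alternative}. Then $g$ is supported on $\frac\pi m\mathbb Z$ for some $m\geq2$ with $g(\pi/m)\neq0$. Moreover, the values $g_j=g(\pi j/m)$ satisfy one of the following conditions:
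\begin{itemize}
\item[(a)] $g_{j+1}=g_{j-1}$ for $2\leq j\leq m-2$;
\item[(b)] $m\geq5$, and $g_j\sin(\pi j/m)$ is constant for $1\leq j<m/2$.
\end{itemize}
\end{lemma}

In case (a) the pencil becomes invariant when $D$ is given the coupling $g_2$. In case (b) it is a fan. Call $X\subset D$ \emph{active} if its pencil, with coupling $0$ on $D$, is not invariant. Then $m\geq3$ and $g_1g_2\neq0$. If no $X$ is active, Lemma~\ref{pencils} finishes the proof. So assume that an active $X$ exists.

We compare pencils inside $D$ with pencils outside $D$. Let $X\subset D$, and let $K\not\supset X$ be a mirror that is not orthogonal to $D$. As $s_KD\cap D=K\cap D$, we have $s_KX\not\subset D$. Hence
\begin{equation*}
\tilde g(H)=g(s_KH)\qquad(H\supset X)
\end{equation*}
is an invariant pencil at $X$. If $H\neq D$ is not parallel to $K$, then $H\cap K\not\subset D$, and so $\tilde g(H)=g(H)$.

Suppose that some mirror $K$ is parallel to $D$. Then $\tilde g=g$ away from $D$, for every $X\subset D$. Giving $D$ the coupling $g(s_KD)$ makes all pencils invariant, and the unfolding is standard. From now on we assume that no mirror is parallel to $D$. We call a mirror \emph{oblique} if it is not orthogonal to $D$.

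Let $X$ be active and let $K\not\supset X$ be oblique. We claim that again $\tilde g=g$ away from $D$. The only possible exception is a member of the pencil parallel to $K$. We may orient the angles so that it lies at $\theta\in(\pi/2,\pi)$. If $m=3$ and $\theta=2\pi/3$, reflecting $K$ in the mirror at $\pi/3$ gives a mirror parallel to $D$, which has been excluded. In all other cases $\tilde g(\pi/m)=g_1$ and $\tilde g(2\pi/m)=g_2$ are nonzero. Invariance then gives $\tilde g(0)=g_2\neq0$, so $\tilde g$ is even. Hence $\tilde g(\theta)=\tilde g(-\theta)=g(-\theta)=g(\theta)$, as claimed.

Fix an active $X$ and an oblique mirror $H\supset X$. There are two cases.

\emph{Some oblique mirror does not contain $X$.} Let $K$ be any such mirror. By the claim, the pencil at $X$ becomes invariant when $D$ has the coupling $g(s_KD)$. In particular,
\begin{equation*}
g(s_KD)=g(s_HD)=g_2\neq0.
\end{equation*}
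Thus $K\cap D$ is active too. Apply the claim to $K\cap D$ and $H$: the pencil at $K\cap D$ becomes invariant with the same coupling $g(s_HD)$ on $D$. Pencils in $D$ without oblique mirrors are invariant for any coupling on $D$. So there is a standard unfolding.

\emph{Every oblique mirror contains $X$.} Let $K\not\supset X$ be a mirror. Then $K$ is orthogonal to $D$, so it is not parallel to $H$, and $H\cap K\not\subset D$. Hence $s_HK$ is a mirror not containing $X$, and it is also orthogonal to $D$. This forces $K$ to be orthogonal to $H$, so that the normal of $K$ is parallel to $X$. The system is therefore the product of the planar system at $X$ and a system on $X$. The second factor is standard by Lemma~\ref{pencils}. By Lemma~\ref{dichotomy}, the first one has a standard unfolding or is a fan. \qed

\subsection{Proof of Lemma \ref{dichotomy}}\label{sub8}
Let $Z\subset\mathbb R$ be the lifted support of $g$, and let $\theta$ be its least positive element. Then $Z$ misses the open interval of length $2\theta$ around each multiple of $\pi$.

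Suppose that $\alpha-d,\alpha\in Z$ with $0<d<\theta$. Since $G(d)=0\neq G(\alpha)$, condition \eqref{alternative} gives $\alpha+d\in Z$. Iterating, we enter one of the excluded intervals. So distinct points of $Z$ are at least $\theta$ apart.

For $\alpha\in Z$, apply \eqref{alternative} to $\alpha+\theta$ and $\theta$. It shows that $\alpha+\theta$ or $\alpha+2\theta$ lies in $Z$. Starting at $\theta$, we get a chain in $Z$ with steps $\theta$ or $2\theta$. It can pass the interval around $\pi$ only by landing on $\pi-\theta$. Hence $\theta=\pi/m$ for an integer $m$, and the lower bound on distances gives $Z\subset\theta\mathbb Z$.

Write $\sigma_j=\sin(\pi j/m)$ and $G_j=g_j\sigma_j$ for $0<j<m$, and rescale $g$ so that $G_1=1$. A special case of \eqref{alternative} is
\begin{equation}\label{step}
G_j\neq1\quad\Longrightarrow\quad g_{j+1}=g_{j-1}.
\end{equation}
Assume that (a) fails, and let $j\geq2$ be minimal with $g_{j+1}\neq g_{j-1}$. By evenness $j<m/2$, so $m\geq5$. For $1\leq l\leq j$ the value $g_l$ depends only on the parity of $l$. By \eqref{step} we have $g_j=1/\sigma_j\neq g_1$, so $j$ is even. If $j\geq4$, then $g_{j+1}\neq g_{j-3}$, and \eqref{alternative} gives $G_{j-1}=G_2$. But
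\begin{equation*}
G_{j-1}=\sigma_{j-1}/\sigma_1>1>\sigma_2/\sigma_j=G_2.
\end{equation*}
Therefore $j=2$, which means that $G_2=1$ and $g_3\neq g_1$.

If (b) fails as well, there is an $i\geq2$ with $i+1<m/2$ and $G_1=\dots=G_i=1\neq G_{i+1}$. By \eqref{alternative},
\begin{equation*}
g_{i+1+l}=g_{i+1-l},\qquad\text{and hence}\qquad G_{i+1+l}=\frac{\sigma_{i+1+l}}{\sigma_{i+1-l}}\neq1\qquad(1\leq l\leq i).
\end{equation*}
The inequality holds because $2i+2\neq m$. If $i=2$, then \eqref{step} at $j=4$ gives $g_3=g_5=g_1$, a contradiction. If $i\geq3$, then \eqref{step} at $j=i+3$ gives $g_{i-2}=g_{i+4}=g_{i+2}=g_i$. This says that $\sigma_{i-2}=\sigma_i$, which is again impossible. \qed

\section{The many-body problem revisited}\label{sec9}
Consider distinguishable particles with masses $m_1,\dots,m_N>0$ and the Hamiltonian
\begin{equation}\label{Nbody}
-\sum_i\frac1{m_i}\frac{\partial^2}{\partial x_i^2}+\sum_{i<j}c_{ij}\,\delta(x_i-x_j)\qquad(c_{ij}\in\mathbb R).
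\end{equation}
In the coordinates $\sqrt{m_i}\,x_i$ this is a system in our sense. A \emph{cluster} is a connected component of the graph whose edges are the pairs with $c_{ij}\neq0$.

\begin{corollary}[Contact Interactions]\label{particles}
On the line, \eqref{Nbody} is Bethe solvable if and only if in every cluster of at least three particles all masses are equal and all $c_{ij}$ are equal. In a box with hard ends, it is Bethe solvable if and only if, in addition, every cluster of two particles has mass ratio $1$, $3$ or $1/3$.
\end{corollary}
\begin{proof}
Let $c_{ij}c_{jl}\neq0$. The two collision hyperplanes meet at an acute angle, whose tangent has square $m_j(m_i+m_j+m_l)/(m_im_l)$. The pencil at $x_i=x_j=x_l$ has at most three mirrors, and it is invariant by \eqref{invariance}. So it has exactly three, at angles $\pi/3$ and with equal couplings. It follows that $m_i=m_j=m_l$ and $c_{ij}=c_{jl}=c_{il}$. This proves that the first condition is necessary. On the line it makes the system standard.

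In the box $0<x_i<1$, consider the corner $x_i=x_j=0$ of a cluster of two particles. It is a hard quadrant with one ray, at the angle $\theta$ given by $\tan^2\theta=m_j/m_i$. For $\beta=\theta$ only the term $\alpha=-\theta$ occurs in \eqref{CI}, which reduces to
\begin{equation*}
\bigl(g(\theta)-g(-3\theta)\bigr)\,\mathbf e\,(1-s_{-3\theta})=0.
\end{equation*}
Either $-3\theta\equiv\pm\theta$ modulo $\pi$, or $s_{-3\theta}\in\Gamma$. So $\theta\in\{\pi/4,\pi/6,\pi/3\}$, which is the second condition.

Conversely, a cluster of equal masses unfolds to the kaleidoscope with mirrors $x_i\pm x_j\in2\mathbb Z$. For mass ratio $3$, we follow \cite{JPAO} and give the two walls of the heavier particle the coupling of the collision line. The unfolding is then the kaleidoscope formed by the triangular lattice. Proposition~\ref{suff} completes the proof.
\end{proof}

Thus the model of \cite{Liu} is the only solvable cluster with unequal masses and finite contact interactions in a hard box.

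\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{Dav} M.W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, Princeton, 2008.

\bibitem{DEZ} J.F. van Diejen, E. Emsiz, and I.N. Zurri\'an, Affine Pieri rule for periodic Macdonald spherical functions and fusion rings, Adv. Math. \textbf{392} (2021), 108027.

\bibitem{Dor} T.C. Dorlas, Orthogonality and completeness of the Bethe Ansatz eigenstates of the nonlinear Schroedinger model, Comm. Math. Phys. \textbf{154} (1993), 347--376.

\bibitem{Ems} E. Emsiz, Completeness of the Bethe ansatz on Weyl alcoves, Lett. Math. Phys. \textbf{91} (2010), 61--70.

\bibitem{EOS} E. Emsiz, E.M. Opdam, and J.V. Stokman, Periodic integrable systems with delta-potentials, Comm. Math. Phys. \textbf{264} (2006), 191--225.

\bibitem{Gau} M. Gaudin, Boundary energy of a Bose gas in one dimension, Phys. Rev. A \textbf{4} (1971), 386--394.

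\bibitem{GD} M. Gaudin and B. Derrida, Solution exacte d'un probl\`eme mod\`ele \`a trois corps. \'Etat li\'e, J. Physique \textbf{36} (1975), 1183--1197.

\bibitem{Gut} E. Gutkin, Integrable systems with delta-potential, Duke Math. J. \textbf{49} (1982), 1--21.

\bibitem{GS} E. Gutkin and B. Sutherland, Completely integrable systems and groups generated by reflections, Proc. Natl. Acad. Sci. USA \textbf{76} (1979), 6057--6059.

\bibitem{HO} G.J. Heckman and E.M. Opdam, Yang's system of particles and Hecke algebras, Ann. of Math. (2) \textbf{145} (1997), 139--173.

\bibitem{JPAO} S.G. Jackson, H. Perrin, G.E. Astrakharchik, and M. Olshanii, Asymmetric Bethe Ansatz, SciPost Phys. Core \textbf{7} (2024), 062.

\bibitem{Lam} A. Lamacraft, Diffractive scattering of three particles in one dimension: a simple result for weak violations of the Yang-Baxter equation, Phys. Rev. A \textbf{87} (2013), 012707.

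\bibitem{LL} E.H. Lieb and W. Liniger, Exact analysis of an interacting Bose gas. I, Phys. Rev. \textbf{130} (1963), 1605--1616.

\bibitem{Liu} Y. Liu, F. Qi, Y. Zhang, and S. Chen, Mass-imbalanced atoms in a hard-wall trap: an exactly solvable model associated with $D_6$ symmetry, iScience \textbf{22} (2019), 181--194.

\bibitem{McC} B.J. McCartin, On polygonal domains with trigonometric eigenfunctions of the Laplacian under Dirichlet or Neumann boundary conditions, Appl. Math. Sci. \textbf{2} (2008), 2891--2901.

\bibitem{McG} J.B. McGuire, Study of exactly soluble one-dimensional $N$-body problems, J. Math. Phys. \textbf{5} (1964), 622--636.

\bibitem{MH} J.B. McGuire and C.A. Hurst, The scattering of three impenetrable particles in one dimension, J. Math. Phys. \textbf{13} (1972), 1595--1607.

\bibitem{Row} J. Rowlett, M. Blom, H. Nordell, O. Thim, and J. Vahnberg, Crystallographic groups, strictly tessellating polytopes, and analytic eigenfunctions, Amer. Math. Monthly \textbf{128} (2021), 387--406.

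\bibitem{Sut} B. Sutherland, Nondiffractive scattering: scattering from kaleidoscopes, J. Math. Phys. \textbf{21} (1980), 1770--1775.

\bibitem{Ves} A.P. Veselov, Calogero quantum problem, Knizhnik-Zamolodchikov equation, and Huygens principle, Theoret. and Math. Phys. \textbf{98} (1994), 368--376.

\bibitem{Yang} C.N. Yang, Some exact results for the many-body problem in one dimension with repulsive delta-function interaction, Phys. Rev. Lett. \textbf{19} (1967), 1312--1315.

\end{thebibliography}

\end{document}
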